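\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{Pb}{Problem}
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}
\newtheorem*{Rmks}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\x}{\times}
\newcommand{\sub}{\subseteq}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\phi}{\varphi}

\title[Leafwise fixed points via leafwise geodesics]{A short proof of Ziltener's leafwise fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a closed coisotropic submanifold of a symplectic manifold. F.~Ziltener proved that a Hamiltonian flow which keeps $N$ uniformly close to its initial position has at least as many leafwise fixed points as the cup-length of $N$, and generically at least as many as the total $\Z_2$-Betti number of $N$. We give a short proof of the whole theorem, based on the geodesics of the isotropic leaves. Short geodesics give a formula that turns the given flow into a Hamiltonian isotopy of the zero section of $T^*N$. Geodesics of arbitrary length reduce genericity to Sard's theorem. The argument yields generic nondegeneracy along all leafwise paths, not only along short ones.
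\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}\label{sec:intro}

Let $N$ be a coisotropic submanifold of a symplectic manifold $(M,\om)$, so that the symplectic orthogonal
\[D:=TN^\om\]
is a subbundle of $TN$. It has rank $\dim M-\dim N$ and integrates to the isotropic foliation of $N$. Given a map $\phi:M\to M$, we write $\Fix(\phi,N)$ for the set of its \emph{leafwise fixed points}, the points $x\in N$ such that $x$ and $\phi(x)$ belong to a common leaf.

A \emph{global Hamiltonian flow} is a smooth family $(\phi^t)_{t\in[0,1]}$ of diffeomorphisms of $M$ with $\phi^0=\mathrm{id}$ and $\partial_t\phi^t=X_{H_t}\circ\phi^t$. Here $H\in C^\infty([0,1]\x M,\R)$ and $\om(X_{H_t},\cdot)=dH_t$. We do not require $H$ to have compact support.

\begin{Pb}
How many leafwise fixed points must $\phi^1$ have?
\end{Pb}

For $N=M$ the question is about ordinary fixed points, and for a connected Lagrangian $N$ it is about the intersection of $N$ with $\phi^1(N)$. For an arbitrary closed $N$, J.~Moser \cite{Mo} and A.~Banyaga \cite{Ba} gave lower bounds for maps that are $C^1$-close to the identity. Later results allow Hofer-small maps, but ask $N$ to be of contact type, as in \cite{HoTop,Gi,AF}, or to be fibred by its leaves, as in \cite{ZiReg}. The fibred case has recently been developed further by F.~Gironella and S.~Zhang \cite{GZ}. V.~Ginzburg and B.~G\"urel \cite{GG} showed that Hofer-smallness alone does not force any leafwise fixed point.

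F.~Ziltener \cite{Zi} found that closedness of $N$ is enough if the flow is $C^0$-small along $N$. The purpose of this article is to give a short proof of his theorem.

In the statement, $b_i(N,\Z_2)$ is the $i$-th Betti number over $\Z_2$. The \emph{cup-length} $\cl(N)$ is the least $m\geq0$ such that, over every commutative ring with unit, every product of $m$ cohomology classes of $N$ of positive degree vanishes. The space $C(N,M)$ carries the compact open topology, and for $\UU\sub C(N,M)$ we put
\[\Ham(M,\om,\UU):=\big\{\phi^1\,\big|\,(\phi^t)\text{ global Hamiltonian flow, }\phi^t|_N\in\UU\ \forall t\big\}.\]
Nondegeneracy and the weaker notion of $\OO$-nondegeneracy are recalled in Section \ref{sec:hol}.

\begin{thm}[leafwise fixed points]\label{thm:main}
Let $N$ be a closed coisotropic submanifold of a symplectic manifold $(M,\om)$.
\begin{enumerate}[(i)]
\item For every neighbourhood $\OO$ of the diagonal in $N\x N$, the inclusion $N\to M$ has an open neighbourhood $\UU\sub C(N,M)$ such that every $\phi\in\Ham(M,\om,\UU)$ satisfies
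\begin{equation}\label{eq:cl}
|\Fix(\phi,N)|\geq\cl(N),
\end{equation}
and, if $(\phi,N)$ is $\OO$-nondegenerate, also
\begin{equation}\label{eq:betti}
|\Fix(\phi,N)|\geq\sum_{i=0}^{\dim N}b_i(N,\Z_2).
\end{equation}
\item For every open set $\UU\sub C(N,M)$, those $\phi\in\Ham(M,\om,\UU)$ for which $(\phi,N)$ is nondegenerate form a dense subset of $\Ham(M,\om,\UU)$ in the strong (Whitney) $C^\infty$-topology.
\end{enumerate}
\end{thm}

\begin{Rmks}\
\begin{itemize}
\item A nondegenerate pair is $\OO$-nondegenerate for every $\OO$. Hence Theorem \ref{thm:main} contains \cite[Theorem 1]{Zi}, which asserts the two estimates and the density of $\OO$-nondegenerate maps for \emph{some} pair $(\UU,\OO)$.
\item The proof uses no result of \cite{Zi}. Besides textbook facts it relies only on the 1985 theorem of Hofer and Laudenbach--Sikorav about the zero section of a cotangent bundle, whose two estimates are also quoted in \cite{Zi}. That theorem is stated in Appendix \ref{sec:aux}.
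\item The only complete earlier proof that we know of is the original one. The note \cite{ZiNote} outlines a reinterpretation in terms of local Floer homology, which builds on the constructions of \cite{Zi}.
\end{itemize}
\end{Rmks}

For (i) we keep Ziltener's strategy of turning leafwise fixed points into Lagrangian intersection points in an auxiliary symplectic manifold. The simplification comes from writing down both this manifold and the relevant trajectories, so that no existence problem for a flow arises. The manifold is a neighbourhood of the zero section in the bundle $E$ of vectors in $TM|_N$ that are normal to the leaves. A point $z\in M$ near $x\in N$ has normal coordinates $q(x,z)\in E$ with respect to the piece of leaf through $x$. The trajectories are the curves $t\mapsto q(x,\phi^t(x))$.

For (ii) we do not use the auxiliary manifold at all. Every path in a leaf is homotopic to a geodesic of that leaf, and these geodesics are parametrized by $D$. Nondegeneracy along all paths therefore follows from transversality of a single map defined on $D$. A detailed comparison with earlier work ends Section \ref{sec:proof}.

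\section{Linear holonomy and nondegeneracy}\label{sec:hol}

A \emph{leafwise path} is a smooth path $\gamma:[0,1]\to N$ whose image lies in one leaf. Equivalently, $\dot\gamma(t)\in D$ for all $t$, because a leaf meets a foliation chart in only countably many plaques. We write $[u]$ for the class of $u\in TN$ in $TN/D$.

Cover a leafwise path $\gamma$ by a finite chain of foliation charts and compose the changes of transverse coordinates. For every leafwise path near $\gamma$, the resulting germ takes the transverse coordinate of the starting point to that of the end point. Its derivative is the \emph{linear holonomy}
\[\hol_\gamma:T_{\gamma(0)}N/D_{\gamma(0)}\to T_{\gamma(1)}N/D_{\gamma(1)},\]
see \cite[Section 2.1]{MM}. By the chain rule, every smooth family $(\gamma_s)$ of leafwise paths satisfies
\begin{equation}\label{eq:hol}
\hol_{\gamma_0}\big[\partial_s|_{s=0}\,\gamma_s(0)\big]=\big[\partial_s|_{s=0}\,\gamma_s(1)\big].
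\end{equation}
(In \cite{Zi} this identity serves as the definition.) Since one chain of charts works for all nearby paths, $\hol_\gamma$ does not change under homotopies of $\gamma$ within its leaf that fix the end points.

The following notions are those of \cite{ZiReg,Zi}. Let $\phi:M\to M$ be smooth and let $\gamma$ be a leafwise path from $x$ to $\phi(x)$. The triple $(\phi,N,\gamma)$ is \emph{nondegenerate} if the conditions
\begin{equation}\label{eq:deg}
u\in T_xN,\qquad d\phi\,u\in T_{\phi(x)}N,\qquad\hol_\gamma[u]=[d\phi\,u]
\end{equation}
imply that $u=0$. The pair $(\phi,N)$ is \emph{nondegenerate} if this holds for all such $x$ and $\gamma$. It is \emph{$\OO$-nondegenerate} if this holds whenever, in addition, $(x,\gamma(t))\in\OO$ for all $t$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a complete Riemannian metric on $M$ and let $E$ be the orthogonal complement of $D$ in $TM|_N$. Thus
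\[TM|_N=D\oplus E,\qquad\rank E=\dim N.\]
We write $\pi$ for the projection of either bundle to $N$, and
\[e:E\to M\]
for the restriction of the exponential map of $M$.

For $w\in D$ let $\gamma_w$ be the geodesic \emph{of the leaf} through $\pi(w)$, for the induced metric, with initial velocity $w$. In a foliation chart the Christoffel symbols of the leaves are smooth in all coordinates, so the geodesic equation is a smooth vector field on $D$. Its flow preserves the compact sets $\{|w|=\mathrm{const}\}$ and therefore exists for all times. Hence every leaf is complete, and we obtain a smooth map
\[\lambda:D\to N,\qquad\lambda(w):=\gamma_w(1).\]
We have $\lambda(0_x)=e(0_x)=x$. Under the canonical splittings $T_{0_x}D=T_xN\oplus D_x$ and $T_{0_x}E=T_xN\oplus E_x$, the derivatives at $0_x$ are
\begin{equation}\label{eq:der}
d\lambda(u,w)=u+w,\qquad de(u,v)=u+v.
\end{equation}

\begin{lemma}[symplectic form on $E$]\label{le:sigma}
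The closed two-form
\[\sigma:=e^*\om-\pi^*(\om|_N)\]
on $E$ is symplectic near the zero section, and the zero section is Lagrangian.
\end{lemma}

\begin{proof}
By \eqref{eq:der}, at $0_x$ we have
\[\sigma\big((u,v),(u',v')\big)=\om(v,u')+\om(u+v,v').\]
This vanishes for $v=v'=0$, and the zero section has half the dimension of $E$. Suppose that $(u,v)$ lies in the kernel of $\sigma$. Taking $v'=0$ gives $v\in D_x\cap E_x=\{0\}$. Then $\om(u,\cdot)$ vanishes on $E_x$. It also vanishes on $D_x$, because $u\in T_xN$. Hence $u=0$. So $\sigma$ is nondegenerate along the zero section, and thus near it.
\end{proof}

The next lemma provides the normal coordinates mentioned in the introduction.

\begin{lemma}[normal coordinates]\label{le:q}
Let $V$ be an open neighbourhood of the zero section in $E$, and $\OO$ a neighbourhood of the diagonal in $N\x N$. There are an open set $W\sub N\x M$ containing that diagonal and a smooth map $q:W\to V$, such that $q(x,x)=0_x$ for all $x\in N$, and for all $(x,z)\in W$:
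\begin{enumerate}[(a)]
\item $e(q(x,z))=z$;
\item the point $y:=\pi(q(x,z))$ lies in the leaf through $x$, and $(x,y)\in\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the map
\[\Phi:D\oplus E\to N\x M,\qquad\Phi(w,v):=\big(\lambda(w),e(v)\big),\]
between manifolds of equal dimension. It sends $0_x$ to $(x,x)$. By \eqref{eq:der} its derivative there is $(u,w,v)\mapsto(u+w,u+v)$, which is invertible since $D_x\cap E_x=\{0\}$. Thus $\Phi$ is injective on the zero section and is a local diffeomorphism at each of its points. As the zero section is compact, $\Phi$ maps an open neighbourhood $B$ of it diffeomorphically onto an open set $W$.\footnote{Otherwise there would be points $b_j\neq b_j'$ with $\Phi(b_j)=\Phi(b_j')$, both sequences converging to points of the zero section. The limits would coincide, contradicting local injectivity.} Take $B$ so small that $v\in V$ and $(\lambda(w),\pi(w))\in\OO$ for all $(w,v)\in B$, and define $q(\Phi(w,v)):=v$. Then $q(x,x)=0_x$ and (a) hold by construction. Property (b) holds because $y=\pi(v)=\pi(w)$ and $x=\lambda(w)$.
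\end{proof}

The last lemma is needed only for part (ii) of the theorem.

\begin{lemma}[criterion for nondegeneracy]\label{le:crit}
Let $\phi:M\to M$ be smooth. If the map
\[F_\phi:=(\phi\circ\pi,\lambda):D\to M\x M\]
is transverse to the diagonal, then $(\phi,N)$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $\gamma$ be a leafwise path from $x$ to $y:=\phi(x)$. Its leaf is complete. By the Hopf--Rinow theorem, applied to the universal cover of the leaf, $\gamma$ is homotopic in the leaf, with fixed end points, to $\gamma_w|_{[0,1]}$ for some $w\in D_x$. The two paths have the same linear holonomy. Consider the linear map
\begin{gather*}
L:G\to T_yM,\qquad L(u,u'):=d\phi\,u-u',\\
\text{where}\quad G:=\big\{(u,u')\in T_xN\x T_yN\,\big|\,\hol_\gamma[u]=[u']\big\}.
\end{gather*}
Let $\zeta\in T_wD$, and choose a curve $w_s$ in $D$ through $w_0=w$ with velocity $\zeta$. Applying \eqref{eq:hol} to the geodesics $\gamma_{w_s}$ gives $(d\pi\,\zeta,d\lambda\,\zeta)\in G$. Transversality of $F_\phi$ at $w$ means that the vectors $d\phi\,d\pi\,\zeta-d\lambda\,\zeta$ fill $T_yM$. Hence $L$ is onto. Since
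\[\dim G=\dim N+\rank D=\dim M,\]
$L$ is also injective. If $u$ satisfies \eqref{eq:deg} then $(u,d\phi\,u)\in\ker L$, and so $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{(i):} By Lemma \ref{le:sigma} and Weinstein's theorem (Theorem \ref{thm:We}), we may identify an open neighbourhood $(V,\sigma)$ of the zero section of $E$ symplectically with an open subset of $T^*N$, so that the two zero sections correspond. We denote both by $0_N$. Take $W$ and $q$ from Lemma \ref{le:q} and define
\[\UU:=\big\{f\in C(N,M)\,\big|\,(x,f(x))\in W\text{ for all }x\in N\big\}.\]
This set contains the inclusion, and it is open since $N$ is compact.

Let $(\phi^t)$ be a global Hamiltonian flow, generated by $H$, such that $\phi^t|_N\in\UU$ for all $t$, and let $\phi:=\phi^1$. For $x\in N$ put
\[v_t(x):=q\big(x,\phi^t(x)\big)\in V,\qquad y_t(x):=\pi(v_t(x))\in N.\]
By Lemma \ref{le:q} we have $v_0(x)=0_x$ and $e\circ v_t=\phi^t|_N$, and $t\mapsto y_t(x)$ is a leafwise path that starts at $x$ and satisfies $(x,y_t(x))\in\OO$. In particular $\partial_ty_t(x)\in D=TN^\om$. Hence for every $\xi\in T_{v_t(x)}E$,
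\begin{equation}\label{eq:ham}
\sigma\big(\partial_tv_t(x),\xi\big)=\om\big(X_{H_t},de\,\xi\big)-\om\big(\partial_ty_t(x),d\pi\,\xi\big)=d(H_t\circ e)\,\xi.
\end{equation}
So the curves $t\mapsto v_t(x)$ are trajectories of the Hamiltonian $H_t\circ e$. Together they fill a compact subset of $V$. Multiply $H_t\circ e$ by a function that equals $1$ near this subset and has compact support in $V$, and extend the product by zero to $T^*N$. Its time-1-map $\psi$ satisfies $\psi(0_x)=v_1(x)$. By Theorem \ref{thm:zero}, the set
\[Z:=\big\{x\in N\,\big|\,v_1(x)\in0_N\big\}\]
has at least $\cl(N)$ elements, and at least $\sum_ib_i(N,\Z_2)$ elements if $v_1$ is transverse to $0_N$.

Let $x\in Z$. Since $e=\pi$ on $0_N$, we have $\phi(x)=y_1(x)$. Thus $\gamma(t):=y_t(x)$ is a leafwise path from $x$ to $\phi(x)$. Therefore $Z\sub\Fix(\phi,N)$, which proves \eqref{eq:cl}.

Now suppose that $(\phi,N)$ is $\OO$-nondegenerate, so that $(\phi,N,\gamma)$ is nondegenerate. Let $u\in T_xN$ be such that $dv_1\,u$ is tangent to $0_N$. Using $e=\pi$ on $0_N$ again, we get
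\[d\phi\,u=de\,dv_1\,u=d\pi\,dv_1\,u=dy_1\,u\in T_{\phi(x)}N.\]
Choose a curve $x_s$ in $N$ through $x_0=x$ with velocity $u$. Applying \eqref{eq:hol} to the paths $t\mapsto y_t(x_s)$ gives $\hol_\gamma[u]=[dy_1\,u]$. Hence $u$ satisfies \eqref{eq:deg}, and so $u=0$. Since $0_N$ has codimension $\dim N$, it follows that $v_1$ is transverse to $0_N$ at $x$. This proves \eqref{eq:betti}.

\medskip
\textbf{(ii):} Let $\UU$ be open, and let $(\phi^t)$ be a global Hamiltonian flow, generated by $H$, such that $\phi^t|_N\in\UU$ for all $t$. Since $N$ is compact, there are compactly supported smooth functions $f_1,\ldots,f_r$ on $M$ whose differentials span $T_x^*M$ at every $x\in N$. For $a\in\R^r$ let $\psi_a$ be the time-1-map of $f_a:=\sum_ia_if_i$. The time-$t$-map of $f_a$ is then $\psi_{ta}$. The family
\[\phi_a^t:=\phi^t\circ\psi_{ta}\]
is a global Hamiltonian flow, generated by $H_t+f_a\circ(\phi^t)^{-1}$. The map $\phi_a^1$ depends smoothly on $a$ and agrees with $\phi^1$ outside a fixed compact set. Hence $\phi_a^1\to\phi^1$ in the strong $C^\infty$-topology as $a\to0$.

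For $x\in N$ the derivative of $a\mapsto\phi_a^1(x)$ at $0$ is the map $a\mapsto d\phi^1X_{f_a}(x)$, which is onto. By compactness of $N$ and $[0,1]$, there is therefore an open ball $A\sub\R^r$ about $0$ such that
\begin{itemize}
\item $A\ni a\mapsto\phi_a^1(x)\in M$ is a submersion for every $x\in N$, and
\item $\phi_a^t|_N\in\UU$ for all $a\in A$ and all $t$, so that $\phi_a^1\in\Ham(M,\om,\UU)$.
\end{itemize}
By the first property, the map
\[A\x D\to M\x M,\qquad(a,w)\mapsto F_{\phi_a^1}(w)=\big(\phi_a^1(\pi(w)),\lambda(w)\big),\]
is transverse to the diagonal. By Theorem \ref{thm:Sard} the same is true of $F_{\phi_a^1}$ for almost every $a\in A$, and in particular for some $a$ arbitrarily close to $0$. For these $a$ the pair $(\phi_a^1,N)$ is nondegenerate by Lemma \ref{le:crit}. This proves (ii).
\end{proof}

\begin{Rmk}[relation to earlier arguments]
Three ideas used above are taken from \cite{Zi}: pulling back $H$ to a local symplectic manifold that contains $N$ as a Lagrangian submanifold, concluding with the theorems on Weinstein neighbourhoods and on the zero section, and perturbing by a finite-dimensional space of Hamiltonians. Indeed, $(e,\pi)$ embeds a neighbourhood of $0_N$ in $M\x N$, and the image is a manifold $\widetilde M$ as in \cite[Lemma 4]{Zi}. Sliding along the leaves is mentioned in \cite{ZiNote} as a way to compare two choices of $\widetilde M$. Splitting a small displacement into a leafwise and a complementary part, as in Lemma \ref{le:q}, is in the spirit of Moser's treatment of the $C^1$-small case. The graph of the foliation near the diagonal, which $(\pi,\lambda)$ parametrizes, also goes back to that setting; see \cite[p.~33]{Mo} and \cite[Section 1.1]{GG}.

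Two substantial parts of the original proof are no longer needed.
\begin{itemize}
\item In \cite{Zi} the lifted flow is defined by a vector field on the open manifold $\widetilde M$, and one has to show that the trajectories do not escape before time $1$. This is done with a finite cover by specially adapted foliation charts, from which $\UU$ and $\OO$ are then assembled (Claims 1--4 in the proof of the theorem). Here the trajectories are given by a formula, and the single line \eqref{eq:ham} shows that they are Hamiltonian.
\item In \cite{Zi} genericity is obtained inside $\widetilde M$ and carried back to $M$. This requires a submersion property for the lifted perturbations, the implication from Lagrangian transversality to nondegeneracy, and a comparison of every short leafwise path with the path traced by the lifted flow (Lemma 7 and Claims 5--9). Lemma \ref{le:crit} avoids all three. This is also why $\OO$ can be arbitrary in Theorem \ref{thm:main}.
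\end{itemize}
\end{Rmk}

\appendix
\section{Auxiliary results}\label{sec:aux}

The proof of Theorem \ref{thm:main} quotes the following three classical theorems.

\begin{thm}[Weinstein \cite{We}]\label{thm:We}
Let $N$ be a closed Lagrangian submanifold of a symplectic manifold. There is a symplectomorphism from an open neighbourhood of $N$ onto an open neighbourhood of the zero section of $T^*N$ that sends each $x\in N$ to $0_x$.
\end{thm}

\begin{thm}[Hofer, Laudenbach--Sikorav]\label{thm:zero}
Let $N$ be a closed manifold, $0_N\sub T^*N$ the zero section, and $\psi$ the time-1-map of a compactly supported smooth Hamiltonian $[0,1]\x T^*N\to\R$. Then $|\psi(0_N)\cap0_N|\geq\cl(N)$. If the intersection is transverse, then $|\psi(0_N)\cap0_N|\geq\sum_ib_i(N,\Z_2)$.
\end{thm}

The first estimate is \cite[Theorem 2]{HoLag}. For the second see \cite{LS}, where the proof is finite-dimensional. For a disconnected $N$ one adds up the estimates for its components.

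\begin{thm}[parametric transversality, {\cite[Chapter 2, \S3]{GP}}]\label{thm:Sard}
Let $A,X,Y$ be manifolds without boundary, and let $F:A\x X\to Y$ be a smooth map that is transverse to a submanifold $S\sub Y$. Then $F(a,\cdot)$ is transverse to $S$ for almost every $a\in A$.
\end{thm}

\end{document}
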